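\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\sig}{\operatorname{sig}}
\newcommand{\rank}{\operatorname{rank}}

\title{Entropy, synchronous correlations and Tsirelson's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
B. Tsirelson showed that commuting measurements in finite dimensions produce only tensor product correlations. We prove that for synchronous correlations on $N$ qubits this remains approximately true when the commutators have norm $o(N^{-2})$, where earlier estimates required exponentially small commutators. The same argument applies to compiled games of any size: an efficient prover whose answers are synchronous up to a negligible error cannot exceed the finite dimensional quantum value by more than a negligible amount. In particular, some games with a perfect commuting strategy cannot be won with overwhelming probability after compilation. Our rounding tolerates an asynchronicity of $o(1/N)$, and we show that this is optimal, up to logarithms, for any rounding that keeps Bob's measurements. To do so we construct matrices with commutators $\exp(-cN^{1/3})$ for which the norm inequality behind Tsirelson's theorem fails by an arbitrarily large factor.
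\end{abstract}

\maketitle

\section{Introduction}

S.-J. Kim, V. Paulsen and C. Schafhauser \cite{KPS} identified the synchronous qa-correlations with the second moments of amenable traces. We now know that these form a proper subset of the synchronous qc-correlations \cite{JNVWY, ALT, GYZ}. By Tsirelson's theorem \cite{SW}, the remaining correlations cannot be produced by commuting matrices. On the other hand, N. Ozawa \cite{Oz} showed that every qc-correlation is a limit of correlations of \emph{almost} commuting matrices, and M. Coudron and T. Vidick \cite{CV} made this quantitative. So one would like to know which model describes a finite system whose two parts are only approximately independent.

This question has been studied in two forms. In the first, the commutators have norm at most $\eta$ and the dimension is $d$. Here X. Xu, M.-O. Renou and I. Klep \cite{XRK} obtain, under further hypotheses on the generators, a tensor product model with error $O(d^2\eta)$. On $N$ qubits this requires $\eta$ to be exponentially small in $N$. In the second, independence is enforced by encryption, using the compiler of Kalai, Lombardi, Vaikuntanathan and Yang \cite{KLVY}. Kulpe, Malavolta, Paddock, Schmidt and Walter \cite{KMPSW} proved that the compiled value of a fixed game is asymptotically at most its commuting value. They asked whether the finite dimensional value is the correct bound, and whether the error is negligible. Negligible errors are known for special games, beginning with \cite{NZ}, and for the semidefinite relaxations of \cite{CFNZ, Klep}. These methods do not distinguish qa from qc. In this paper we settle both forms of the question for correlations that are sufficiently close to synchronous.

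Section 2 fixes notation and describes a sequential model that covers both settings.

Section 3 contains the rounding theorem. Its constants do not depend on the numbers of inputs and outputs, and it involves the dimension only through $\ln d$. We use it to add an equivalent condition to the characterization of $C^s_{qa}$ in \cite{KPS}. We also show that a synchronous correlation in $C_{qc}\setminus C_{qa}$ needs between $c\eta^{-1/2}$ and $C\eta^{-1}$ qubits to be realized with commutators of norm $\eta$. The proof applies Bob's measurements in a random order until the entropy stops growing. This is in the spirit of the entropy criterion for random walks \cite{KV} and of the work of Kirchberg and Vaillant on subexponential growth \cite{KiV}.

In Section 4, we turn to compiled games. We prove the bound by the finite dimensional value, with negligible error, for every prover that is synchronous up to a negligible error. The games may have exponentially many inputs and outputs. As a consequence, if a synchronous game has no perfect qa-strategy, then an efficient prover using $N$ qubits loses the compiled game with probability at least $c/N$.

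Finally, in Section 5, we show that the synchronous hypothesis is essential. We construct $k$-tuples of contractions on $N$ qubits, with commutators of norm $\exp(-cN^{1/3})$, such that $\|\sum_s A_sB_s\|$ is close to $k$ while $\|\sum_s A_s\otimes B_s\|\le 2\sqrt{k-1}$. The same examples show that the asynchronicity allowed in Section 3 is optimal up to logarithms.

Two questions are not settled here. The examples of Section 5 exclude tensor product models in which Bob keeps his measurements, but we do not claim that their correlations lie outside $C_{qa}$. Nor do we determine the compiled value for provers whose asynchronicity is a constant.

\section{Preliminaries on Correlations and Sequential Models}

We use the sets $C_t(n,m)$ and $C^s_t(n,m)$, for $t\in\{q,qa,qc\}$, as in \cite{KPS}. Both players have the finite input set $I$ and the finite output set $O$. Fix a probability measure $\mu$ on $I\times I$, and let $\nu$ be its first marginal. Given a rule $V:I^2\times O^2\to\{0,1\}$ and conditional probability distributions $p(a,b|x,y)$ and $p'(a,b|x,y)$, set
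\[ \omega_V(p)=\sum_{x,y,a,b}\mu(x,y)V(x,y,a,b)p(a,b|x,y), \qquad \|p-p'\|_\mu=\max_V\big(\omega_V(p)-\omega_V(p')\big). \]
Thus $\|p-p'\|_\mu$ is the $\mu$-average of the total variation distance. The \emph{asynchronicity} of $p$ is
\[ \delta(p)=\sum_x\nu(x)\sum_{a\ne b}p(a,b|x,x). \]

By a \emph{measurement} we mean a family of projections with sum $1$. The trace $\Tr$ on $\bb M_d$ and the norms $\|\cdot\|_1$ and $\|\cdot\|_2$ are not normalized. We always assume $d\ge2$.

\begin{defn}
A \emph{sequential model} of dimension $d$ consists of positive matrices $\rho_{x,a}\in\bb M_d$ with $\sum_a\Tr\rho_{x,a}=1$ for each $x$, and measurements $(F_{y,b})_b$ in $\bb M_d$. Its correlation is $p(a,b|x,y)=\Tr(\rho_{x,a}F_{y,b})$.
\end{defn}

Given such a model, we write
\[ \rho_x=\sum_a\rho_{x,a},\quad \rho=\sum_x\nu(x)\rho_x,\quad \Phi_x(X)=\sum_aF_{x,a}XF_{x,a},\quad \Phi=\sum_x\nu(x)\Phi_x. \]
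The map $\Phi_x$ is the trace preserving conditional expectation onto the commutant of $(F_{x,a})_a$. It is also the average of $X\mapsto WXW$ over the self-adjoint unitaries $W=\sum_a\pm F_{x,a}$, which we call the \emph{symmetries} of the measurement. The extent to which a family of matrices $(X_x)_x$ detects Alice's input is measured by
\[ \sig(X_x)=\Big|\sum_x\nu(x)\Tr\big((\rho_x-\rho)X_x\big)\Big|. \]

For a density matrix $\sigma\in\bb M_d$, define
\[ p_\sigma(a,b|x,y)=\Tr(\sigma^{1/2}F_{x,a}\sigma^{1/2}F_{y,b}). \]
This is a q-correlation. The state is $\sigma^{1/2}$, viewed as a unit vector in $\bb C^d\otimes\bb C^d$, Alice uses the transposes $F_{x,a}^T$, and Bob uses $F_{y,b}$. Strategies of this form are also the starting point of Vidick's rounding theorem \cite{Vid}.

\begin{defn}
An \emph{$\eta$-commuting model} of dimension $d$ consists of a density matrix $\rho_0$ and measurements $(E_{x,a})_a$ and $(F_{y,b})_b$ in $\bb M_d$ such that $\|[U,W]\|\le\eta$ whenever $U$ is a symmetry of some $(E_{x,a})_a$ and $W$ is a symmetry of some $(F_{y,b})_b$. We regard it as a sequential model by setting $\rho_{x,a}=E_{x,a}\rho_0E_{x,a}$.
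\end{defn}

We shall need the entropy $\Ent(\sigma)=-\Tr(\sigma\ln\sigma)$, which is concave and takes values in $[0,\ln d]$. Since $\ln\Phi_x(\sigma)$ is fixed by $\Phi_x$, we have
\begin{equation}\label{eq:klein}
\Ent(\Phi_x(\sigma))-\Ent(\sigma)=\Tr\big(\sigma(\ln\sigma-\ln\Phi_x(\sigma))\big)\ge\|\sigma^{1/2}-\Phi_x(\sigma)^{1/2}\|_2^2.
\end{equation}
The inequality follows by expanding in eigenbases of the two matrices and using $s\ln(s/t)-s+t\ge(\sqrt s-\sqrt t)^2$. The case of singular $\sigma$ follows by continuity.

\section{Characterizations of Synchronous qa-correlations}

Fix a sequential model with correlation $p$. The first lemma finds a time at which the state $\Phi^t(\rho)$ almost commutes with Bob's measurements.

\begin{lemma}\label{lem:entropy}
For each integer $T\ge1$ there is a $t$ with $0\le t<T$ such that $\sigma=\Phi^t(\rho)$ and $q(a,b|x,y)=\Tr(F_{x,a}\sigma F_{x,a}F_{y,b})$ satisfy
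\[ \|q-p_\sigma\|_\mu\le\sqrt{2\ln d/T}. \]
\end{lemma}

\begin{proof}
The $T$ increments $\Ent(\Phi^{t+1}(\rho))-\Ent(\Phi^t(\rho))$ have sum at most $\ln d$. Choose $t$ so that $\Ent(\Phi(\sigma))-\Ent(\sigma)\le(\ln d)/T$, and put $\kappa_x=\sum_a\|[F_{x,a},\sigma^{1/2}]\|_2^2$. As $\Phi_x$ is an orthogonal projection for $\|\cdot\|_2$ whose range contains $\Phi_x(\sigma)^{1/2}$,
\[ \kappa_x=2\|\sigma^{1/2}-\Phi_x(\sigma^{1/2})\|_2^2\le2\|\sigma^{1/2}-\Phi_x(\sigma)^{1/2}\|_2^2. \]
By \eqref{eq:klein} and concavity, $\sum_x\nu(x)\kappa_x\le2(\ln d)/T$.

Apply $\|MM^*-M'M'^*\|_1\le\|M-M'\|_2(\|M\|_2+\|M'\|_2)$ with $M=F_{x,a}\sigma^{1/2}$ and $M'=\sigma^{1/2}F_{x,a}$. The Cauchy--Schwarz inequality gives
\[ \sum_a\|F_{x,a}\sigma F_{x,a}-\sigma^{1/2}F_{x,a}\sigma^{1/2}\|_1\le2\sqrt{\kappa_x}. \]
Hence $q(\cdot,\cdot|x,y)$ and $p_\sigma(\cdot,\cdot|x,y)$ are within $\sqrt{\kappa_x}$ in total variation. Now average over $\mu$.
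\end{proof}

We must also show that the value does not deteriorate along the way. A direct estimate loses $\sqrt{\delta(p)}$ at each step. The following inequality allows us to lose only $\delta(p)$.

\begin{lemma}\label{lem:inverse}
If $Z\ge1$, then $\Phi_x(Z)^{-1}\le Z^{-1}+(1-F_{x,a})$ for all $x$ and $a$.
\end{lemma}

\begin{proof}
Write $F=F_{x,a}$ and $M=\Phi_x(Z)^{-1}$. Then $0\le M\le1$, $M$ commutes with $F$, and $FZF=FM^{-1}$. Therefore
\[ 0\le(Z^{-1}-FM)Z(Z^{-1}-FM)=Z^{-1}-FM. \]
Adding $(1-F)M\le1-F$ gives the result.
\end{proof}

Given a rule $V$ and an input $x$ with $\nu(x)>0$, define positive contractions
\[ G_{x,a}=\sum_{y,b}\frac{\mu(x,y)}{\nu(x)}V(x,y,a,b)F_{y,b},\qquad Y_x=\sum_aF_{x,a}G_{x,a}F_{x,a}, \]
and let $Y=\sum_x\nu(x)Y_x$.

\begin{thm}\label{thm:rounding}
Let $0<\gamma<1$, $\theta=\gamma/5$ and $T=\lceil50\gamma^{-2}\ln d\rceil$. Suppose that
\[ \delta(p)\le\frac{\gamma^4}{1300\ln d}. \]
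Then there is a density matrix $\sigma\in\bb M_d$ such that, for every rule $V$,
\[ \omega_V(p)\le\omega_V(p_\sigma)+\tfrac45\gamma+(T+1)\alpha_V, \]
where $\alpha_V$ is the largest of the numbers
\[ \sig(Y_x)\qquad\text{and}\qquad\theta^{-1}\sig\big((1+\theta\,\Phi_x\Phi^t(Y))^{-1}\big),\quad0\le t<T. \]
\end{thm}

\begin{proof}
Let $\sigma$ be given by Lemma \ref{lem:entropy}. It does not depend on $V$. Write $\alpha=\alpha_V$ and
\[ \delta=\delta(p)=\sum_{x,a}\nu(x)\Tr\big(\rho_{x,a}(1-F_{x,a})\big). \]
With $F=F_{x,a}$ and $G=G_{x,a}$ we have $G-FGF=(1-F)G+FG(1-F)$ and $FGF\le Y_x$. Hence
\[ \Tr(\rho_{x,a}G)\le\Tr(\rho_{x,a}Y_x)+2\big(\Tr(\rho_{x,a})\Tr(\rho_{x,a}(1-F))\big)^{1/2}. \]
Summing over $a$ and averaging over $x$,
\begin{equation}\label{eq:start}
\omega_V(p)\le\sum_x\nu(x)\Tr(\rho_xY_x)+2\sqrt\delta\le\Tr(\rho Y)+\alpha+2\sqrt\delta.
\end{equation}

Put $Z_t=1+\theta\Phi^t(Y)$, so that $Z_{t+1}=\sum_x\nu(x)\Phi_x(Z_t)$. For $t<T$ we use, in turn, the operator convexity of the inverse, the definition of $\alpha$, and Lemma \ref{lem:inverse} paired with $\rho_{x,a}$:
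\begin{align*}
\Tr(\rho Z_{t+1}^{-1})&\le\sum_x\nu(x)\Tr\big(\rho\,\Phi_x(Z_t)^{-1}\big)\\
&\le\sum_x\nu(x)\Tr\big(\rho_x\Phi_x(Z_t)^{-1}\big)+\theta\alpha\\
&\le\Tr(\rho Z_t^{-1})+\delta+\theta\alpha.
\end{align*}
Now $Z_t^{-1}\ge1-\theta\Phi^t(Y)$ and $Z_0^{-1}\le1-\theta Y+\theta^2$. Since $\Phi$ is self-adjoint for the trace, iterating up to the time $t$ with $\sigma=\Phi^t(\rho)$ gives
\begin{equation}\label{eq:walk}
\Tr(\rho Y)\le\Tr(\sigma Y)+\theta+T\delta/\theta+T\alpha.
\end{equation}
In the notation of Lemma \ref{lem:entropy}, $\Tr(\sigma Y)=\omega_V(q)$. Combining that lemma with \eqref{eq:start} and \eqref{eq:walk},
\[ \omega_V(p)\le\omega_V(p_\sigma)+\sqrt{2\ln d/T}+\theta+T\delta/\theta+2\sqrt\delta+(T+1)\alpha. \]
We have $4\le T\le52\gamma^{-2}\ln d$, and so $\delta\le\gamma^2/(25T)$. Thus each of the four middle terms is at most $\gamma/5$.
\end{proof}

\begin{thm}\label{thm:tsirelson}
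Let $p$ be the correlation of an $\eta$-commuting model of dimension $d$, and let $0<\gamma<1$. If
\[ \delta(p)\le\frac{\gamma^4}{1300\ln d}\qquad\text{and}\qquad\eta\le\frac{\gamma^5}{3\cdot10^5(\ln d)^2}, \]
then there is a density matrix $\sigma\in\bb M_d$ with $\|p-p_\sigma\|_\mu\le\gamma$.
\end{thm}

\begin{proof}
Let $\ell(X)$ be the maximum of $\|[U,X]\|$ over Alice's symmetries $U$. Each $\rho_x$ is an average of matrices $U\rho_0U$, so $|\Tr((\rho_x-\rho_0)X)|\le\ell(X)$. It follows that $\sig(X_x)\le2\max_x\ell(X_x)$.

Fix a rule $V$. The matrix $G_{x,a}$ is an average of matrices $(1+W)/2$, with $W$ one of Bob's symmetries, so $\ell(G_{x,a})\le\eta/2$. Also, $\sum_a[U,F_{x,a}][U,F_{x,a}]^*$ is the average of $[U,W][U,W]^*$ over $W=\sum_a\pm F_{x,a}$, so its norm is at most $\eta^2$. In
\[ [U,Y_x]=\sum_a[U,F_{x,a}]G_{x,a}F_{x,a}+\sum_aF_{x,a}[U,G_{x,a}]F_{x,a}+\sum_aF_{x,a}G_{x,a}[U,F_{x,a}], \]
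the outer sums therefore have norm at most $\eta$, by the Cauchy--Schwarz inequality. The middle sum is block diagonal and has norm at most $\eta/2$. Hence $\ell(Y_x)\le3\eta$.

For a contraction $X$ we have $\ell(WXW)\le\ell(X)+2\eta$, and so $\ell(\Phi_x(X))\le\ell(X)+2\eta$. Thus $\ell(\Phi_x\Phi^t(Y))\le5T\eta$ for $t<T$. Finally, $\ell((1+\theta X)^{-1})\le\theta\ell(X)$ when $X\ge0$. We conclude that $\alpha_V\le10T\eta$, and $(T+1)\alpha_V\le20T^2\eta\le\gamma/5$. Apply Theorem \ref{thm:rounding}.
\end{proof}

For the rest of this section $|I|=n$, $|O|=m$ and $\mu$ is uniform. As in \cite{KPS}, $\mathrm C^*(\bb F(n,m))$ is the universal C$^*$-algebra generated by $n$ measurements $(e_{x,a})_a$ with $m$ outcomes.

\begin{cor}
For a synchronous correlation $p$, the following are equivalent:
\begin{enumerate}
\item $p\in C^s_{qa}(n,m)$;
\item $p(a,b|x,y)=\tau(e_{x,a}e_{y,b})$ for an amenable trace $\tau$ on $\mathrm C^*(\bb F(n,m))$;
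\item $p$ is a limit of correlations $p_k$ of $\eta_k$-commuting models of dimensions $d_k$, where $\delta(p_k)\ln d_k\to0$ and $\eta_k(\ln d_k)^2\to0$.
\end{enumerate}
\end{cor}

\begin{proof}
By \cite[Theorem 3.6]{KPS}, (1) and (2) are equivalent, and they imply that $p$ is a limit of elements of $C_q^s(n,m)$. This gives (3) with $\delta(p_k)=\eta_k=0$. Theorem \ref{thm:tsirelson} shows that (3) implies (1).
\end{proof}

We next check that a power of $\ln d$ is needed in the condition on $\eta$. The proof is the truncation argument of \cite{Oz, CV}, arranged so that the correlation is unchanged.

\begin{prop}\label{prop:truncate}
There is a constant $C=C(n,m)$ such that, for every integer $R\ge1$, each $p\in C_{qc}(n,m)$ is the correlation of a $(C/R)$-commuting model with $\ln d\le CR$.
\end{prop}

\begin{proof}
Realize $p$ by commuting measurements $E_{x,a}$, $F_{y,b}$ and a unit vector $\psi$. Let $\mc V_t$ be the span of the vectors obtained by applying at most $t$ of these projections to $\psi$, and let $P_t$ be the projection onto $\mc V_t$. Put
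\[ H=\frac1R\sum_{t=2}^{R+1}(1-P_t),\qquad H_c=\cos(\pi H/2),\qquad H_s=\sin(\pi H/2). \]
Each of the given projections $X$ maps $\mc V_t$ into $\mc V_{t+1}$, so it is block tridiagonal for this filtration and $\|[H,X]\|\le2/R$. Consequently $\|[H_c,X]\|$ and $\|[H_s,X]\|$ are at most $\pi/R$. Also $H_c=1$ on $\mc V_2$ and $H_c=0$ on $\mc V_{R+1}^\perp$. Thus $\mc V_{R+2}$ reduces $H_s$ and every $XH_c$.

Let $u_{ij}$ be matrix units for $\bb M_{m+2}$, with $i,j\in\{0,1,\dots,m,*\}$. On $\mc V_{R+2}\otimes\bb C^{m+2}$ set
\[ J_x=\sum_{a=1}^mE_{x,a}H_c\otimes u_{a0}+H_s\otimes u_{*0},\qquad S_x=J_x+J_x^*+1-J_x^*J_x-J_xJ_x^*. \]
Since $J_x^*J_x=1\otimes u_{00}$ and $J_x^2=0$, the operator $S_x$ is a self-adjoint unitary. Let $E'_{x,a}=S_x(1\otimes u_{aa})S_x$ for $a\ge2$, and let $E'_{x,1}$ be the complementary projection. If $h\in\mc V_1$ and $z$ is the $0$th basis vector, then $E'_{x,a}(h\otimes z)=E_{x,a}h\otimes z$.

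Define $F'_{y,b}$ in the same way, using a second copy of $\bb C^{m+2}$. With the vector $\psi\otimes z\otimes z$, the resulting model has correlation $\|F_{y,b}E_{x,a}\psi\|^2=p(a,b|x,y)$. The matrix entries of $E'_{x,a}$ are fixed polynomials in $H_c$, $H_s$ and Alice's projections, and likewise for Bob. So the commutators are $O(1/R)$. Finally, $\dim\mc V_{R+2}\le(2nm+1)^{R+2}$.
\end{proof}

\begin{cor}
Suppose $p\in C^s_{qc}(n,m)\setminus C_{qa}(n,m)$. Let $d(\eta)$ be the least dimension of an $\eta$-commuting model with correlation $p$. There are constants $c,C>0$ such that
\[ c\,\eta^{-1/2}\le\ln d(\eta)\le C\eta^{-1}\qquad\text{for all }0<\eta\le1. \]
\end{cor}

\begin{proof}
The upper bound is Proposition \ref{prop:truncate}. For the lower bound, apply Theorem \ref{thm:tsirelson} with $\gamma$ smaller than the distance from $p$ to $C_{qa}(n,m)$.
\end{proof}

\section{Separating compiled strategies and qc-strategies}

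We recall the compiler of \cite{KLVY}. Let $\mc G=(I,O,\mu,V)$ be a game depending on a security parameter $\lambda$. We call $\mc G$ \emph{efficient} if its inputs and outputs are strings of polynomial length, and if polynomial size circuits sample $\mu$ and compute $V$. Let $\omega_q(\mc G)$ be the supremum of $\omega_V$ over all q-correlations.

In the compiled game, a referee samples $(x,y)$ from $\mu$ and sends a single prover an encryption of $x$ under a fresh secret key. The prover returns a ciphertext, which the referee decrypts to obtain $a$. The referee then sends $y$ in the clear, receives $b$, and accepts if $V(x,y,a,b)=1$. Malformed answers are read as a fixed element of $O$.

The only property of the encryption scheme that we use is its security: encryptions of two given messages of the same length cannot be distinguished, with non-negligible advantage, by non-uniform quantum circuits of polynomial size. If the prover may have quantum advice, then so may the distinguisher.

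An \emph{efficient prover} is given by circuits of polynomial size. By deferring measurements, we may assume that in the second round it applies a unitary circuit $C_y$ to a register of $N=N(\lambda)$ qubits and then reads $b$ in the standard basis. The register contains everything retained from the first round, as well as all work qubits. Let $F_{y,b}$ be the corresponding projections. Let $\rho_{x,a}$ be the subnormalized state of the register after the first round, averaged over the keys and ciphertexts, when the input is $x$ and the decrypted answer is $a$. This is a sequential model of dimension $2^N$. If $p$ is its correlation, the prover wins with probability $\omega_V(p)$.

\begin{thm}\label{thm:compiled}
Fix an efficient game and an efficient prover. Let $0<\gamma(\lambda)<1$, with $1/\gamma$ bounded by a polynomial. For all sufficiently large $\lambda$,
\[ \delta(p)\le\frac{\gamma^4}{1000N}\quad\implies\quad\omega_V(p)\le\omega_q(\mc G)+\gamma. \]
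\end{thm}

\begin{proof}
We have $1300\ln2<1000$, and the number $T$ of Theorem \ref{thm:rounding} is polynomially bounded. So it suffices to prove that $\alpha_V$ is negligible.

Suppose that $X_x$ is the acceptance operator of a polynomial size circuit which is given $x$ and the register. Then $\sig(X_x)$ is negligible. Indeed, a distinguisher can draw $x$ and $x'$ independently from $\nu$, run the first round of the prover on an encryption of one of them, and then apply the circuit with input $x$. Its advantage is $\sig(X_x)$, and it does not need to decrypt.

The measurement $(F_{x,a})_a$ is performed by applying $C_x$, measuring the answer and applying $C_x^*$. Hence $Y_x$ is an acceptance operator, provided the circuit is also given a sample $y$ from $\mu(\cdot|x)$. The distinguisher obtains one by drawing the pair $(x,y)$ at the start. So $\sig(Y_x)$ is negligible.

Likewise, $X=\Phi_x\Phi^t(Y)$ is the acceptance operator of the following circuit. Perform the measurement for $x$, and then those for $t$ independent samples from $\nu$. Then draw a pair from $\mu$, perform its two measurements in order, and evaluate $V$. As in \cite{NZ, KMPSW}, we can also test powers of $X$. Running this circuit coherently, flipping a fresh qubit upon rejection, and running it backwards gives a unitary whose compression to the zero state of the ancillas is $X$. A product of $j$ such unitaries, with separate ancillas, compresses to $X^j$. The Hadamard test then has acceptance operator $(1+X^j)/2$.

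As the distinguisher is non-uniform, it follows that there is one negligible function $\beta$ with $\sig((\Phi_x\Phi^t(Y))^j)\le\beta$ for all $t<T$ and $1\le j\le\lambda$. Expanding the inverse in a geometric series and using $\theta\le1/5$,
\[ \theta^{-1}\sig\big((1+\theta\,\Phi_x\Phi^t(Y))^{-1}\big)\le\sum_{j=1}^\lambda\theta^{j-1}\beta+\sum_{j>\lambda}\theta^{j-1}\le2\beta+2\cdot5^{-\lambda}. \]
This is negligible, as required.
\end{proof}

\begin{cor}
If $\delta(p)$ is negligible, then $\omega_V(p)$ exceeds $\omega_q(\mc G)$ by at most a negligible function.
\end{cor}

\begin{proof}
Apply Theorem \ref{thm:compiled} with $\gamma=\lambda^{-j}$ for each $j\ge1$.
\end{proof}

For a synchronous game, the referee tests the hypothesis on $\delta(p)$ as part of the game.

\begin{cor}\label{cor:lose}
Let $\mc G$ be an efficient synchronous game with $\mu(x,x)\ge\kappa\,\nu(x)$ for all $x$, where $\kappa>0$. Suppose $\omega_q(\mc G)\le1-2\gamma$, with $1/\gamma$ bounded by a polynomial. For all large $\lambda$, an efficient prover using $N$ qubits loses with probability at least $\kappa\gamma^4/(1000N)$.
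\end{cor}

\begin{proof}
Let $\varepsilon$ be the probability of losing. Then $\delta(p)\le\varepsilon/\kappa$. If $\varepsilon<\kappa\gamma^4/(1000N)$, Theorem \ref{thm:compiled} gives $1-\varepsilon\le1-\gamma$, which is absurd since $\kappa\le1$.
\end{proof}

\begin{cor}
There are a synchronous game with a perfect qc-strategy and a constant $c>0$ such that every efficient prover using $N$ qubits loses the compiled game with probability at least $c/N$ for all large $\lambda$.
\end{cor}

\begin{proof}
By \cite{GYZ}, there is a binary linear system $Ax=b$ whose game has a perfect commuting strategy and quantum value less than $1$. Then $J\ne1$ in the solution group \cite{CLS}, so the game $\operatorname{synBCS}(A,b)$ has a perfect qc-strategy by \cite[Corollary 4.4]{KPS}. It has no perfect qa-strategy, since Bob could use one to play the linear system game by choosing an equation that contains his variable. Give this game a measure $\mu$ with positive dyadic weights and apply Corollary \ref{cor:lose}.
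\end{proof}

\section{Separating products and tensor products}

If the matrices $A_s$ and $A_s^*$ commute with the matrices $B_t$, then
\[ \Big\|\sum_sA_sB_s\Big\|\le\Big\|\sum_sA_s\otimes B_s\Big\|, \]
because finite dimensional C$^*$-algebras are nuclear. This inequality is the content of Tsirelson's theorem. In view of Theorem \ref{thm:tsirelson}, one might expect it to hold approximately once the commutators are smaller than a power of $1/\ln d$. We show that it does not.

\begin{thm}\label{thm:counter}
Let $k\ge2$ and $J\ge1$ be integers and let $0<\varepsilon<1$. There are an integer $d$ with $\ln d\le C_kJ^3/\varepsilon$, contractions $A_1,\dots,A_k,B_1,\dots,B_k\in\bb M_d$ and a unit vector $\psi$ such that
\begin{enumerate}
\item $\|[A_s,B_t]\|\le2^{1-J}$ and $\|[A_s^*,B_t]\|\le2^{1-J}$ for all $s$ and $t$;
\item $\langle A_sB_s\psi,\psi\rangle=\langle B_sA_s\psi,\psi\rangle\ge1-\varepsilon$ for all $s$;
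\item $\|\sum_sX_s\otimes B_s\|\le2\sqrt{k-1}$ for all contractions $X_1,\dots,X_k$.
\end{enumerate}
Here $C_k$ depends only on $k$.
\end{thm}

We start from the left and right translations on a free group. Cutting these down as in Proposition \ref{prop:truncate} gives commutators of order $1/\ln d$. We will modify the right translations $J$ times. At each stage, a step along an edge diverts a small amplitude into a finite copy of the previous stage. This produces a quasicentral approximate unit \cite{Arv} of much smaller rank. The rotations along the edges are the ones that realize Haagerup's positive definite functions $c^{|v|}$; see \cite{Haa, JV}.

Let $\Gamma$ be the free group on a set $\mc S$ of $k$ generators, with word length $|\cdot|$. Let $(\chi_v)_{v\in\Gamma}$ be the standard basis of $\ell^2(\Gamma)$, and put $r_s\chi_v=\chi_{vs}$.

\begin{defn}
A \emph{cell} consists of a finite dimensional Hilbert space $\mc N$, a unit vector $\xi\in\mc N$ and contractions $C_s\in B(\mc N)$ for $s\in\mc S$. Its \emph{shifts} are the contractions $S_s$ on $\mc H=\ell^2(\Gamma)\otimes\mc N$ given by
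\[ S_s(\chi_v\otimes\xi)=\chi_{vs}\otimes C_s\xi,\qquad S_s(\chi_v\otimes h)=\chi_v\otimes C_sh\quad(h\perp\xi). \]
The cell is \emph{tempered} if $(S_s)_s$ is a compression of a multiple of $(r_s)_s$. An \emph{$\eta$-cutoff} is a finite rank operator $0\le Q\le1$ on $\mc H$ which is the identity on $\chi_v\otimes\mc N$ for $|v|\le1$ and satisfies $\|[Q,S_s]\|\le\eta$ for all $s$.
\end{defn}

Note that the shifts commute with the left translations $\pi_g(\chi_v\otimes h)=\chi_{gv}\otimes h$.

\begin{lemma}\label{lem:step}
Let $(\mc N,\xi,C_s)$ be a tempered cell with an $\eta$-cutoff $Q$. Let $0<c<1$ and let $L\ge1$ be an integer. Then there is a tempered cell $(\mc N',\xi',C'_s)$ with an $\eta'$-cutoff $Q'$ such that $\langle C_s'\xi',\xi'\rangle=c\langle C_s\xi,\xi\rangle$ for all $s$, and
\[ \eta'=\frac{4\eta}{(1-c)L}+4c^L,\qquad\rank Q'\le2(2k)^{2L+2}\rank Q. \]
\end{lemma}

\begin{proof}
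The edges of the Cayley tree are the pairs $e=(v,s)\in\Gamma\times\mc S$. The edge $(v,s)$ joins $v$ to $vs$, and its \emph{level} is $\max(|v|,|vs|)$. Let $\mc L$ have an orthonormal basis consisting of a vector $f_o$ and one vector $f_e$ for each edge. Put $c'=\sqrt{1-c^2}$. Let $R_e$ be the unitary on $\mc L$ with
\[ R_ef_o=cf_o+c'f_e,\qquad R_ef_e=-c'f_o+cf_e, \]
which fixes the other basis vectors. On $\mc H\otimes\mc L$, let $U_s$ act as $R_{(v,s)}$ on $\chi_v\otimes\xi\otimes\mc L$ for each $v$, and as the identity on the orthogonal complement of these spaces. Set $\tilde S_s=(S_s\otimes1)U_s$.

Since the graph is a tree, there are unique unitaries $G_v$ on $\mc L$ with $G_1=1$ and $G_{vs}=R_{(v,s)}G_v$. Let $G$ act as $1\otimes G_v$ on $\chi_v\otimes\mc N\otimes\mc L$. The definition of the shifts gives
\begin{equation}\label{eq:gauge}
\tilde S_s=G(S_s\otimes1)G^*.
\end{equation}

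\emph{The new cell.} Let $\mc K$ be the range of $Q$, with projection $P_{\mc K}$. Define operators $P$ and $\Lambda$ on $\mc H\otimes\mc L$ as follows. Both are the identity on $\mc H\otimes f_o$. On $\mc H\otimes f_{(v,s)}$ they are $\pi_vP_{\mc K}\pi_v^*$ and $\pi_vQ\pi_v^*$, respectively. Then $P$ is a projection and $0\le\Lambda\le P$. The unitary $U_s$ moves only the planes spanned by $\chi_v\otimes\xi\otimes f_o$ and $\chi_v\otimes\xi\otimes f_{(v,s)}$, and $\Lambda$ is the identity on them. So $\Lambda$ commutes with $U_s$, and
\begin{equation}\label{eq:lambda}
\|[\Lambda,\tilde S_s]\|=\|[\Lambda,S_s\otimes1]\|\le\eta.
\end{equation}

Let $\mc N'=\mc N\oplus\bigoplus_{s\in\mc S}\mc K$ and $\xi'=\xi$. We identify $\ell^2(\Gamma)\otimes\mc N'$ with the range of $P$. If $h\in\mc N$, then $\chi_v\otimes h$ corresponds to $\chi_v\otimes h\otimes f_o$. If $h$ is in the $s$th copy of $\mc K$, then $\chi_{vs}\otimes h$ corresponds to $\pi_vh\otimes f_{(v,s)}$. Let $\xi_s$ be the vector $\chi_1\otimes\xi$ in the $s$th copy of $\mc K$. Let $\Theta_s$ be the rotation of $\mc N'$ with $\xi\mapsto c\xi+c'\xi_s$ and $\xi_s\mapsto-c'\xi+c\xi_s$, and put
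\[ C_s'=\Big(C_s\oplus\bigoplus_{t\in\mc S}P_{\mc K}S_s|_{\mc K}\Big)\Theta_s. \]
Under our identification, $P\tilde S_sP$ sends $\chi_v\otimes\xi$ to $\chi_{vs}\otimes C_s'\xi$ and $\chi_{vs}\otimes\xi_s$ to $\chi_{vs}\otimes C'_s\xi_s$. If $h\perp\xi,\xi_s$, then $U_s$ fixes $\chi_v\otimes h$, and $P\tilde S_sP$ sends it to $\chi_v\otimes C_s'h$. Hence the shifts of $(\mc N',\xi',C_s')$ are the operators $P\tilde S_sP$. This cell is tempered by \eqref{eq:gauge}, and $\langle C_s'\xi,\xi\rangle=c\langle C_s\xi,\xi\rangle$.

\emph{An operator that commutes exactly.} For a unit vector $w\in\mc L$, write $[w]$ for the projection onto $\bb Cw$. Let $\Pi_t$ be the projection onto the span of the $f_e$ with $e$ of level at most $t$. Define projections on $\mc H\otimes\mc L$ by
\[ M_t=G\big(1\otimes(\Pi_t+[f_o])\big)G^*,\qquad D_t=1\otimes\Pi_t+1_{\{|v|\le t\}}\otimes[f_o]. \]
By \eqref{eq:gauge}, $M_t$ commutes with each $\tilde S_s$. The projection $D_t$ commutes with $P$ and $\Lambda$.

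Both $M_t$ and $D_t$ act on each $\chi_v\otimes\mc N\otimes\mc L$ through the factor $\mc L$. If $e_1,\dots,e_n$ are the edges of the geodesic from $1$ to $v$, then $e_i$ has level $i$ and $G_v=R_{e_n}^{\pm1}\cdots R_{e_1}^{\pm1}$. The factors with $i\le t$ commute with $\Pi_t+[f_o]$, and the others fix the range of $\Pi_t$ pointwise. So at $v$ the difference $M_t-D_t$ is $0$ if $n\le t$, and it is $[w_{t,v}]$ if $n>t$, where
\[ w_{t,v}=R_{e_n}^{\pm1}\cdots R_{e_{t+1}}^{\pm1}f_o. \]
As the edges are distinct, $\langle w_{t,v},w_{t',v}\rangle=c^{|t-t'|}$.

Let $M$ and $D$ be the averages of $M_t$ and $D_t$ over $2\le t\le L+1$, and put $\Delta=M-D\ge0$. At each $v$, the operator $L\Delta$ has the same norm as the Gram matrix of the vectors $w_{t,v}$. Bounding its row sums gives
\begin{equation}\label{eq:delta}
\|\Delta\|\le\frac{2}{(1-c)L}.
\end{equation}
Let $Z=D_{2L+1}$. If $|v|\le2L+1$, then $Z$ fixes $w_{t,v}$. Otherwise it removes a component of norm $c^{2L+1-t}\le c^L$. Hence
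\begin{equation}\label{eq:tail}
\|Z\Delta Z-\Delta\|\le2c^L.
\end{equation}

\emph{The new cutoff.} Since $ZDZ=D$, we may define
\[ Q'=PD+\Lambda Z\Delta Z\Lambda=\Lambda ZMZ\Lambda+D(P-\Lambda^2). \]
The first expression shows that $Q'\ge PD$, and the second that $Q'\le P$. For $|v|\le1$, the space $\chi_v\otimes\mc N'$ involves only the vertex $v$ in the summand $\mc H\otimes f_o$ and edges of level at most $2$. So $PD$, and therefore $Q'$, is the identity there. The range of $Q'$ lies in that of $PZ$. The ball of radius $2L+1$ has at most $(2k)^{2L+2}$ vertices, and fewer edges. Since $\dim\mc N\le\rank Q$, the bound on $\rank Q'$ follows.

It remains to estimate the commutators. We claim that
\begin{equation}\label{eq:local}
\Lambda[D,\tilde S_s]\Lambda=[D,\tilde S_s].
\end{equation}
Let $\mc W$ be the closed span of $\mc H\otimes f_o$ and the vectors $\chi_v\otimes\xi\otimes f_{(v,s)}$, $v\in\Gamma$. It reduces $D$ and $U_s$. On $\mc W^\perp$ we have $U_s=1$, and $D$ commutes with $S_s\otimes1$ on $\mc H\otimes f_o^\perp$. Thus $[D,\tilde S_s]$ vanishes on $\mc W^\perp$. Since $Q$ fixes $\chi_1\otimes\xi$ and $\chi_s\otimes C_s\xi$, the operator $\Lambda$ is the identity on $\mc W$ and on $\tilde S_s\mc W$. It is then also the identity on $D\tilde S_s\mc W$, because it commutes with $D$. This proves \eqref{eq:local}.

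As $M$ commutes with $\tilde S_s$, we have $[\Delta,\tilde S_s]=-[D,\tilde S_s]$. By \eqref{eq:local},
\[ [D+\Lambda\Delta\Lambda,\tilde S_s]=[\Lambda,\tilde S_s]\Delta\Lambda+\Lambda\Delta[\Lambda,\tilde S_s], \]
which has norm at most $2\eta\|\Delta\|$ by \eqref{eq:lambda}. Finally,
\[ [Q',P\tilde S_sP]=P[D+\Lambda Z\Delta Z\Lambda,\tilde S_s]P. \]
By \eqref{eq:delta} and \eqref{eq:tail}, its norm is at most $2\eta\|\Delta\|+4c^L\le\eta'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Begin with $\mc N=\bb C$ and $C_s=1$. The projection onto the ball of radius $1$ is a $1$-cutoff. Apply Lemma \ref{lem:step} $J$ times, with $c=1-\varepsilon/J$ and $L=\lceil16J^2/\varepsilon\rceil$. Then $(1-c)L\ge16J$, so at each step $\eta'\le\eta/4+4e^{-16J}$. We obtain a tempered cell with $\langle C_s\xi,\xi\rangle=c^J\ge1-\varepsilon$. It has an $\eta$-cutoff $Q$ with
\[ \eta\le4^{-J}+6e^{-16J}\le2^{-J},\qquad d:=\rank Q\le(2k+1)\big(2(2k)^{2L+2}\big)^J. \]
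In particular $\ln d\le C_kJ^3/\varepsilon$. On the range $\mc K$ of $Q$, put
\[ A_s=Q\pi_s^*Q,\qquad B_s=P_{\mc K}S_sP_{\mc K},\qquad\psi=\chi_1\otimes\xi. \]
We have $[A_s,B_t]=P_{\mc K}[Q\pi_s^*Q,S_t]P_{\mc K}$, which has norm at most $2\eta$, and similarly for $A_s^*$. This gives (1). Both $A_sB_s\psi$ and $B_sA_s\psi$ equal $\chi_1\otimes C_s\xi$, which gives (2). Since the cell is tempered,
\[ \Big\|\sum_sX_s\otimes B_s\Big\|\le\Big\|\sum_sX_s\otimes r_s\Big\|\le\Big\|\sum_sr_s\Big\|=2\sqrt{k-1}. \]
The second inequality follows by replacing a vector valued function on $\Gamma$ with its pointwise norm, and the equality is due to Akemann and Ostrand \cite{AO}.
\end{proof}

\begin{cor}\label{cor:sharp}
There are a constant $C$ and a measure $\mu$ on pairs of $17$ inputs with the following property. For every integer $J\ge1$ and every $0<\varepsilon\le1/4$, there is a $C2^{-J/4}$-commuting model with two outputs, with $\ln d\le CJ^3/\varepsilon$ and $\delta(p)\le\varepsilon$, such that
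\[ \|p-p'\|_\mu>1/200 \]
for every tensor product correlation $p'$ in which Bob uses the measurements of the model.
\end{cor}

\begin{proof}
Take $k=16$ in Theorem \ref{thm:counter}. On $\bb C^d\otimes\bb C^2\otimes\bb C^2$ define self-adjoint contractions
\[ \hat A_s=A_s\otimes u_{10}\otimes1+A_s^*\otimes u_{01}\otimes1,\qquad\hat B_s=B_s\otimes1\otimes u_{10}+B_s^*\otimes1\otimes u_{01}. \]
In the state $\psi\otimes(|00\rangle+|11\rangle)/\sqrt2$, the expectation of $\hat A_s\hat B_s$ is at least $1-\varepsilon$. Give each player one more qubit, in the $+1$ eigenvector of the Pauli matrix $\sigma_z$. Alice's symmetries are
\[ U_0=1\otimes\sigma_z,\qquad U_s=\hat A_s\otimes\sigma_z+(1-\hat A_s^2)^{1/2}\otimes\sigma_x\quad(1\le s\le16), \]
and Bob's symmetries $W_0,\dots,W_{16}$ are built from the $\hat B_s$ in the same way on his own qubit.

For $X\ge0$ and a contraction $X'$, we have $\|[X^{1/2},X']\|\le2\|[X,X']\|^{1/2}$. This follows from $X^{1/2}=\pi^{-1}\int_0^\infty X(X+t)^{-1}t^{-1/2}\,dt$ and the bound $\|[X(X+t)^{-1},X']\|\le\min(2,\|[X,X']\|/t)$. Applying it twice shows that the model is $C2^{-J/4}$-commuting.

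Let $\mu(0,0)=1/2$ and $\mu(s,s)=1/32$ for $1\le s\le16$, and label the outputs $\pm1$. Then $p(1,1|0,0)=1$. On input $(s,s)$, the mean of $ab$ is the real part of the expectation of $U_sW_s$, which is at least $1-\varepsilon$. Thus $\delta(p)\le\varepsilon$.

Suppose that $p'$ is given by symmetries $U_s'\otimes1$ and $1\otimes W_s$, and that $\|p-p'\|_\mu\le1/200$. Then the projection $F=(1+W_0)/2$ has expectation at least $0.99$. Moreover, the contraction $H=\frac1{16}\sum_{s=1}^{16}U_s'\otimes W_s$ has expectation at least $3/4-1/50=0.73$. By Theorem \ref{thm:counter}(3), the compression of $H$ by $1\otimes F$ has norm at most $2\sqrt{15}/16<1/2$. So the expectation of $H$ is at most $1/2+2\sqrt{0.01}=0.7$, a contradiction.
\end{proof}

\begin{remark}
Let $N$ be large. Taking $J=\lceil(\ln N)^2\rceil$ and $\varepsilon$ a suitable multiple of $J^3/N$ in Corollary \ref{cor:sharp} gives models of dimension at most $2^N$. Their commutators are smaller than every power of $1/N$, their asynchronicity is $O((\ln N)^6/N)$, and the conclusion of Theorem \ref{thm:tsirelson} fails for them with $\gamma=1/200$. So the threshold $1/N$ for the asynchronicity in that theorem is correct up to logarithms. If instead $\varepsilon$ is held fixed, the commutators can be made as small as $\exp(-cN^{1/3})$.
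\end{remark}

\end{document}
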